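\documentclass[aps,prb,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\F}{{\cal F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title{Fractional Spin of Laughlin Quasiparticles on an Arbitrarily Curved Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a round sphere, the Berry phase of a Laughlin quasihole contains a term that has been interpreted as a spin $S=\frac12-\frac1{2m}$. We prove that this spin couples to the {\em local\/} curvature of a sphere with any smooth metric and any smooth positive magnetic field. The proof holds for every $m$ and assumes neither screening nor a gap. In a weakly modulated random gas of pinned quasiholes, dilute or dense, the averaged Berry curvature converges weakly to a local expression in which the Gaussian curvature has the coefficient $S$. For isolated quasiholes the same expression holds up to the Laplacian of a function bounded independently of the geometry. This fixes exactly the scale-averaged phase around the tip of a cone. Quasielectrons have spin $-\frac12-\frac1{2m}$, so the generalized spin-statistics relation holds for the local couplings.
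\end{abstract}
\maketitle

\section{Introduction}

The quasiparticles of the fractional quantum Hall effect (FQHE) reveal their quantum numbers through Berry phases. Their charge~\cite{Laughlin} multiplies the enclosed magnetic flux, and their statistics multiplies the number of enclosed quasiparticles~\cite{ASW}. A spin should likewise multiply the enclosed curvature.

Einarsson, Sondhi, Girvin, and Arovas~\cite{ESGA} computed the phase on a round sphere at filling $1/m$. After subtracting the Aharonov-Bohm part they obtained, in agreement with Ref.~\cite{LiWZ},
\begin{equation}\label{esga}
S_{\rm qh}=\frac12-\frac1{2m},\qquad S_{\rm qe}=-\frac12-\frac1{2m},\qquad
\frac12(S_{\rm qh}+S_{\rm qe})=\frac{\theta}{2\pi},
\end{equation}
where $\theta=-\pi/m$ is the statistical angle. On a round sphere, however, flux and curvature are both proportional to area, and symmetry alone fixes the total phase. To show that $S$ couples to curvature one has to vary the two independently. Symmetry is then lost, and a term of order one must be extracted from a phase proportional to the number of electrons. The usual tool is the hypothesis that Laughlin's plasma is a screening fluid. It is unproved for general $m$, and the plasma is believed to freeze for $m\gtrsim70$~\cite{Caillol}.

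Here we do without that hypothesis. We show that 1) the disorder-averaged Berry curvature in a gas of pinned quasiholes contains the Gaussian curvature with exactly the coefficient $S_{\rm qh}$, whatever the density of the gas; 2) an isolated quasihole circling the tip of a cone acquires, on average over scales, the phase $-S_{\rm qh}$ times the deficit angle; and 3) quasielectrons behave in the same way, with Eq.~(\ref{esga}) intact. The main step is to prove that the plasma carries no mean shear stress on large scales, whether or not it is a fluid.

The closest earlier work is that of Can, Laskin, and Wiegmann~\cite{CLW}. They predicted the local coupling on a general surface from a Ward identity and a gradient expansion, and from a collective field theory. The formula for isolated quasiholes is theirs; our contribution is the proof and the extension to finite quasihole density. Read and Gromov obtained the spin from conformal field theory and screening~\cite{ReadGromov}. Spin-statistics relations for localized quasiparticles on the disk and the round sphere were derived in Ref.~\cite{SSR}. On the rigorous side, Dupont and Klevtsov~\cite{DK} computed the Chern classes of quasihole bundles, which determine integrals of the Berry curvature over closed surfaces but not its distribution. For $m=3$ a spectral gap has recently been proved on the round sphere~\cite{gap}; see also Ref.~\cite{Peng} on the exchange of two quasiholes. We do not use the gap.

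Our methods also have precedents. Changes of variables in the plasma integral are standard~\cite{ZW}. The smallness of the resulting stress, called the anisotropy or angle term, is central to the fluctuation theory of planar Coulomb gases without pinned charges~\cite{CLT}. We give a different, direct proof of it. Our density bounds build on the mean-value arguments of Ameur and Thoma~\cite{Thoma}. Smoothing a free energy by weak randomness is an idea from disordered systems~\cite{AW}.

Section~\ref{sec:setup} reduces the Berry curvature to a plasma free energy and states the results. Section~\ref{sec:berry} derives them from three estimates, which are proved in the Appendices. Section~\ref{sec:disc} discusses what remains open.

\section{FQHE on a Deformed Sphere}\label{sec:setup}

\subsection{Formalism}

Any smooth metric on the sphere is conformal to that of the unit sphere, whose area element and Laplacian we call $d\Omega$ and $\Delta_0$. We write the true area element, the Gaussian curvature and the magnetic field as
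\begin{equation}
dA=e^{2\sigma}d\Omega,\qquad K\,dA=(1-\Delta_0\sigma)\,d\Omega,\qquad
B\,dA=2\pi N_\phi\,d\mu,\qquad d\mu=e^{\varphi}d\Omega ,
\end{equation}
with $\int d\mu=1$ and $\hbar=e=c=1$. The true Laplacian is $\Delta=e^{-2\sigma}\Delta_0$. The smooth functions $\sigma$ and $\varphi$, which we call the geometry, are arbitrary and are held fixed as the number $N$ of electrons grows.

Let $G(x,y)=\ln|x-y|^2$, with $|x-y|$ the chord length, so that $\Delta_0G=4\pi\delta-1$. Let $U(x)=\int G(x,y)\,d\mu(y)$. As in Ref.~\cite{CLW}, the lowest Landau level is the space of holomorphic states. These are homogeneous polynomials of degree $N_\phi$ in the unit spinor $(u_x,v_x)$~\cite{Haldane}, multiplied by $e^{-N_\phi U/2}$. With $[x,y]=u_xv_y-u_yv_x$, the Laughlin state with quasiholes of integer strengths $p_a\ge1$ at points $w_a$ is
\begin{equation}\label{psi}
\Psi=\prod_{i,a}[x_i,w_a]^{p_a}\prod_{i<j}[x_i,x_j]^m\prod_i e^{-N_\phi U(x_i)/2},
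\qquad N_\phi=m(N-1)+P,\qquad P=\sum_ap_a .
\end{equation}
Even $m$ describes bosons. Up to normalization $\Psi$ is holomorphic in $w_a$. Carrying $w_a$ around a region $D$ therefore gives the Berry phase
\begin{equation}\label{berry}
\gamma=-\int_D\F_a\,dA,\qquad \F_a\,dA=\tfrac12\left(p_aN+\Delta_0\ln\|\Psi\|^2\right)d\Omega ,
\end{equation}
where the Laplacian acts on $w_a$. The signs are those of Ref.~\cite{ESGA}.

In the plasma, electrons have charge $m$ and quasiholes have charges $p_a$. We denote all these point charges by $q_j$, at positions $x_j$, and put $Q=\sum_jq_j=N_\phi+m$. The neutral charge distribution, its potential and its energy are
\begin{equation}
\rho=\sum_jq_j\delta_{x_j}-Q\mu,\qquad h(x)=\int G(x,y)\,d\rho(y),\qquad
H=-\frac1{2m}\iint'G\,d\rho\,d\rho .
\end{equation}
The prime omits the self-terms of the point charges. Define
\begin{equation}
W(w)=\int e^{-H}\prod_{i=1}^Nd\lambda(x_i),\qquad d\lambda=e^{mU}dA .
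\end{equation}
Expanding $H$ shows that
\begin{equation}\label{norm}
\ln\|\Psi\|^2=\ln W+\frac Qm\sum_ap_aU(w_a)-\frac1m\sum_{a<b}p_ap_bG(w_a,w_b)+{\rm const}.
\end{equation}

\subsection{The spin term}

We split $\ln W$ into an explicit part and a remainder $R$:
\begin{equation}\label{split}
\ln W=\sum_aV_{p_a}(w_a)+R(w),\qquad V_p=\frac{p^2}{2m}\varphi-\frac pm\psi,\qquad
\psi=\ln\frac{d\lambda}{d\Omega}+\Big(\frac m2-1\Big)\varphi .
\end{equation}
We also define
\begin{equation}
S_p=\frac p2-\frac{p^2}{2m},\qquad \F[q,S]=qB+SK+\tfrac12(q-S)\,\Delta\ln B .
\end{equation}
Up to constants, $\varphi=\ln B+2\sigma$ and hence $V_p=-2S_p\sigma+(p/m-S_p)\ln B-pU$. When Eqs.~(\ref{norm}) and (\ref{split}) are inserted in Eq.~(\ref{berry}), the remaining multiples of $d\Omega$ cancel. We are left with the exact identity
\begin{equation}\label{exact}
\F_a=\F[p_a/m,S_{p_a}]-\frac{2\pi p_a}m\sum_{b\ne a}p_b\,\delta_{w_b}+\tfrac12\Delta R .
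\end{equation}
The screening hypothesis would say that $R$ is constant for separated quasiholes. We shall control $R$ in two settings.

{\em A gas of quasiholes.} We take a random ensemble that is homogeneous with respect to the flux, with a weak long-wavelength modulation of the density. By Moser's theorem~\cite{Moser} there is a smooth family of diffeomorphisms $\Gamma_t$, $0\le t\le1$, such that $\Gamma_0$ is the identity and $\Gamma_1$ carries $d\mu_0=d\Omega/4\pi$ to $d\mu$. Fix any such family. Let
\begin{equation}
\xi=\varepsilon\sum_{l\ge1}l^{-3}\xi_l,\qquad 0<\varepsilon\le\tfrac16 ,
\end{equation}
where the $\xi_l$ are independent, and $\xi_l$ is uniform in the unit $L^2(\mu_0)$ ball of real spherical harmonics of degree $l$. The addition theorem gives $|\xi|\le3\varepsilon$ and a uniform bound on $\nabla\xi$. Given $\xi$, we draw independent points $y_a$ with law $(1+\xi)\mu_0$ and put $w_a=\Gamma_1(y_a)$.

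The strengths are bounded independently of $N$. If several strengths occur, each has its own independent copy of $\xi$. We assume that $(1+3\varepsilon)P\le(1-2\kappa)Q$ for some fixed $\kappa>0$. For small $\varepsilon$ this allows any limiting filling factor in $(0,1/m]$.

\medskip\noindent{\bf Result I.} {\em Suppose that $n$ quasiholes have strength $p$. Let $\overline\F(w)$ be the Berry curvature of one of them at $w$, averaged over the positions of all the other quasiholes. For every $m\ge1$, every geometry and every smooth function $f$,}
\begin{equation}\label{resI}
\int f\,\overline\F\,dA=\int f\,\F[p/m,S_p]\,dA-\frac{2\pi p}m(P-p)\int f\,d\mu
+O\!\left(\frac{N^{30/31}}{\varepsilon n}\right).
\end{equation}

The second term is the mean statistical flux. The error vanishes at any fixed density of quasiholes. It also vanishes if the density and the modulation both tend to zero, provided $\varepsilon n\gg N^{30/31}$.

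{\em Isolated quasiholes.} Now let the number and strengths of the quasiholes be fixed, with no randomness.

\medskip\noindent{\bf Result II.} {\em There is a constant $C_0$, depending only on $m$ and $P$, with the following property. For every geometry there are numbers $c_N$ such that, on any compact set of configurations with distinct $w_a$,}
\begin{equation}\label{resII}
\limsup_{N\to\infty}\ \sup_w|R(w)-c_N|\le C_0 .
\end{equation}

Because $C_0$ does not depend on the geometry, this bound determines the spin. Take an annulus free of other quasiholes, conformal to the cylinder $0\le t\le T$ of circumference $2\pi$. On the loop at height $t$, the last term of Eq.~(\ref{exact}) contributes $-\frac12\oint\partial_tR$ to $\gamma$. The average of this over $t$ is at most $2\pi C_0/T$ in magnitude as $N\to\infty$.

In particular, let $B$ be uniform, and let the annulus be the part $r_1<r<r_2$ of a cone with a smoothed tip and deficit angle $\Omega_c<2\pi$. Then $T=\ln(r_2/r_1)/(1-\Omega_c/2\pi)$. If $\Phi=\int_DB\,dA$ and the enclosed quasiholes have total strength $P_{\rm in}$, we obtain
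\begin{equation}\label{cone}
\limsup_{N\to\infty}\left|\frac1T\int_0^T\!\Big(\gamma+\frac pm\Phi\Big)dt
+S_p\Omega_c-\frac{2\pi p}mP_{\rm in}\right|\le\frac{2\pi C_0}T .
\end{equation}
The right side tends to zero as the tip is sharpened. With $\Omega_c=0$ and $p=P_{\rm in}=1$, the same formula gives the braiding phase $2\pi/m$. In the convention of Ref.~\cite{ESGA} this is $\theta=-\pi/m$.

\section{The Berry phase on a deformed sphere}\label{sec:berry}

\subsection{Estimates on the plasma}

We measure lengths in the conformal metric with area element $dV=Q\,d\mu$, in which the background has unit density. A {\em chart\/} is a stereographic coordinate $z$ centered at any point and scaled so that $dV=d^2z$ at the origin. We put $r_*=\delta\sqrt Q$, with $\delta>0$ independent of $N$. For $\delta$ small enough, every chart has the following properties on $|z|\le100r_*$. The density of $dV$ lies between $\frac12$ and $2$. The logarithms of the densities of $dV$, $d\Omega$ and $d\lambda$ have $k$th derivatives bounded by $r_*^{-k}$ for $1\le k\le6$. In setting II, at most one quasihole lies in this region.

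All estimates are meant for $N$ beyond a threshold that may depend on the geometry and the compact set. In setting II, $\av{\cdot}$ is the plasma average, the strengths may be scaled by any $\tau\in[0,1]$, and constants $C$ depend only on $m$ and $P$. In setting I, $\av\cdot$ includes the average over quasihole positions at fixed $\xi$. There $C$ may depend on the geometry and contain a fixed power of $\ln N$, but it is uniform in $\xi$.

For a vector field $X$ define the virial
\begin{equation}
A[X]=\iint\big[X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\big]G(x,y)\,d\rho(x)\,d\rho(y).
\end{equation}
On the diagonal the kernel is assigned its angular average $\dv_0X$, the divergence with respect to $d\Omega$. If all charges, including the background, flow along $X$, then
\begin{equation}\label{dH}
-\dot H=\frac1{2m}\Big(A[X]-\sum_jq_j^2\,\dv_0X(x_j)\Big).
\end{equation}

Let $n_e$ be the mean electron density with respect to $dV$. Let $F$ and $X$ be supported in $|z|\le r$, where $1\le r\le r_*$. The Appendices prove that
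\begin{subequations}\label{est}
\begin{align}
n_e&\le C,\label{E1}\\
\av{\Big|\int F\,d\rho\Big|}&\le C\ln(2+r)&&\text{if }|\nabla^2F|\le r^{-2},\label{E2}\\
|\av{A[X]}|&\le Cr^{2-1/15}&&\text{if }|\nabla^kX|\le r^{1-k},\ 0\le k\le6.\label{E3}
\end{align}
\end{subequations}
These hold for any smooth positive $\mu$ and $\lambda$, uniformly over compact families. A partition of unity with $r=r_*$ then gives, for fixed smooth $F$ and $X$ on the sphere,
\begin{equation}\label{macro}
\av{\int F\,d\rho}=O(N^{30/31}),\qquad \av{A[X]}=O(N^{30/31}).
\end{equation}

\subsection{A gas of quasiholes}

We deform the problem to the round sphere. Let $d\mu_t=e^{\varphi_t}d\Omega$ be the image of $\mu_0$ under $\Gamma_t$, and let $d\lambda_t=(d\lambda/d\Omega)^t\,d\Omega$. Define $W_t$, $\psi_t$, $V_{p,t}$ and $R_t$ from these measures, with the quasiholes at $w_a=\Gamma_t(y_a)$. Let $X$ be the velocity field of $\Gamma_t$ and $D=\partial_t+X\cdot\nabla$. The continuity equation reads $\dv_0X=-D\varphi_t$.

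In the integral $W_t$ we let the electrons move with the flow as well. For each electron the measure contributes $D\ln(d\lambda_t/d\Omega)+\dv_0X$, and Eq.~(\ref{dH}) contributes $-\frac m2\dv_0X$. These add up to $D\psi_t$, so that
\begin{equation}
\frac d{dt}\av{\ln W_t}=\av{\frac{A[X]}{2m}+\sum_iD\psi_t(x_i)+\sum_a\frac{p_a^2}{2m}D\varphi_t(w_a)} .
\end{equation}
By the definition of $\rho$, any function $F$ satisfies
\begin{equation}\label{sum}
m\sum_iF(x_i)=\int F\,dV-\sum_ap_aF(w_a)+\int F\,d\rho .
\end{equation}
We use this with $F=D\psi_t$. The first term does not depend on the quasihole positions. The terms evaluated at $w_a$ combine into $DV_{p_a,t}(w_a)$. The rest is bounded by Eq.~(\ref{macro}). Integration over $t$ gives
\begin{equation}\label{E}
E(\xi)\equiv\av{R_1(\Gamma_1y)-R_0(y)}-c_N'=O(N^{30/31})
\end{equation}
uniformly in $\xi$, for a number $c_N'$ independent of $\xi$.

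To isolate one quasihole we differentiate with respect to the modulation of strength $p$. Let $Y$ be a normalized real harmonic of degree $l\ge1$. The derivative of $E$ with respect to $\xi_l$ in the direction $Y$, averaged over all modulations, is
\begin{equation}
\varepsilon l^{-3}n\int Y(y)\big[\overline R_1(\Gamma_1y)-\overline R_0(y)\big]d\mu_0(y).
\end{equation}
The bar denotes the average over the other quasiholes. At $t=0$ both the plasma and the ensemble are rotation invariant, so $\overline R_0$ is constant and drops out. On the other hand, by the divergence theorem, the mean of a directional derivative of $E$ over the unit ball in $2l+1$ dimensions is at most $(2l+1)\sup|E|$ in magnitude. Hence, uniformly in $l$,
\begin{equation}
\int Y\,(\overline R\circ\Gamma_1)\,d\mu_0=O\!\left(l^4\,\frac{N^{30/31}}{\varepsilon n}\right).
\end{equation}
For smooth $f$, the pullback of $\Delta f\,dA$ by $\Gamma_1$ is $d\mu_0$ times a smooth function of zero mean. Its harmonic coefficients decay faster than any power of $l$. Summing over harmonics gives $\int\overline R\,\Delta f\,dA=O(N^{30/31}/\varepsilon n)$. Each of the other quasiholes has the averaged law $\mu$, so the average of Eq.~(\ref{exact}) is Result I.

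\subsection{Isolated quasiholes}

We first find the mean potential. Let $X$ vanish at the quasiholes. Moving the electrons along $X$ with the background held fixed is a change of variables, and leaves $W$ unchanged. Holding the background fixed adds $\frac1m\int X\cdot\nabla h\,dV$ to Eq.~(\ref{dH}). Therefore
\begin{equation}
0=\av{\tfrac12A[X]+\int X\cdot\nabla h\,dV+m\sum_iF(x_i)}-\tfrac12\sum_ap_a^2\dv_0X(w_a),
\end{equation}
where $F=(1-\frac m2)\dv_0X+X\cdot\nabla\ln(d\lambda/d\Omega)$. An integration by parts gives $\int F\,dV=\int X\cdot\nabla\psi\,dV$. For $X$ as in Eq.~(\ref{E3}), Eqs.~(\ref{est}) and (\ref{sum}) thus yield
\begin{equation}\label{ward}
\Big|\int X\cdot\nabla\big(\av h+\psi\big)\,dV\Big|\le Cr^{2-1/15}.
\end{equation}
For a fixed smooth $X$ the right side is $O(N^{30/31})$.

In the chart centered at $w_a$, let $\eta_r$ be the dilates of one smooth radial probability measure, with $\eta_r$ supported in $r/2\le|z|\le r$. The equation $\dv(X\,dV)=r^2(\eta_{r/2}-\eta_r)$ has a radially directed solution supported in $r/4\le|z|\le r$. Up to a constant factor it obeys the bounds in Eq.~(\ref{E3}). Equation (\ref{ward}) gives
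\begin{equation}\label{step}
\Big|\int\big(\av h+\psi\big)\,d(\eta_{r/2}-\eta_r)\Big|\le Cr^{-1/15}.
\end{equation}

On the unit sphere, $\eta_{r_*}$ is a smooth measure independent of $N$. We can therefore solve $\dv(X\,d\mu)=\eta_{r_*}-\mu$ with a fixed smooth $X$. Adding a field that preserves $\mu$ makes $X$ vanish at the quasiholes. This gives $\int(\av h+\psi)\,d(\eta_{r_*}-\mu)=O(N^{-1/31})$. Summing Eq.~(\ref{step}) over the scales $r_*,r_*/2,\dots$ down to a bounded radius $r\ge1$, we find
\begin{equation}\label{pot}
\int\av h\,d(\eta_r-\mu)=-\psi(w_a)+\int\psi\,d\mu+O(r^{-1/15})+o(1).
\end{equation}
The constant in $O(r^{-1/15})$ does not depend on the geometry.

We now switch the quasiholes on. Replace $p_a$ by $\tau p_a$ and $Q$ by $mN+\tau P$, at fixed $N$, $\mu$ and $\lambda$. Then $\partial_\tau\rho=\sum_ap_a(\delta_{w_a}-\mu)$, and with $h_a=h-\tau p_aG(\cdot,w_a)$,
\begin{equation}
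\partial_\tau\ln W=\sum_a\frac{p_a}m\av{h_a(w_a)-\int h\,d\mu}.
\end{equation}
For bounded $z$ we have $G=\ln|z|^2-\ln Q-\varphi(w_a)+o(1)$. Using Eq.~(\ref{pot}), we obtain, up to terms independent of the positions,
\begin{equation}\label{charge}
\partial_\tau\ln W=\sum_a\frac{p_a}m\Big[\tau p_a\varphi(w_a)-\psi(w_a)+I_a\Big]+O(r^{-1/15})+o(1),
\qquad I_a=\av{h_a(w_a)-\int h_a\,d\eta_r}.
\end{equation}
By Newton's theorem, the core term $I_a$ involves only the electrons and the background in $|z|\le r$, integrated against a logarithmic kernel. We choose $1\le r<2$, so that $|I_a|\le C$ by Eq.~(\ref{E1}). At $\tau=0$, $W$ does not depend on the positions. Integrating over $\tau$ produces $\sum_aV_{p_a}(w_a)$ with a bounded error, which is Result II.

This calculation separates the two parts of the spin identified in Ref.~\cite{ESGA}. The kinematical part $p/2$ comes from the mean potential $-\psi$. The self-interaction part $-p^2/2m$ comes from the quasihole's own potential, cut off at the local magnetic length.

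\subsection{Quasielectrons}

For $m\ge2$ we build a quasielectron by placing electrons inside a multiple quasihole, an idea used in Ref.~\cite{fusion}. Let ${\cal E}_j(w)$ be the orthogonal complement of the one-particle states that vanish to order $j$ at $w$. Let the orbital $e_j(w)$ span ${\cal E}_{j+1}\ominus{\cal E}_j$. A quasihole of strength $p$ at $w$ leaves $e_0,\dots,e_{p-1}$ exactly empty.

If we fill some of these orbitals, the Berry connections of the orbitals and of the quasihole state add exactly. Indeed, the creation operators preserve inner products with the quasihole state, in which the orbitals are empty. Moreover, the part of $de_j$ orthogonal to $e_j$ gives a state with a different occupation of $e_j$, which does not contribute.

It remains to find the Berry curvature of $e_j$. In a complex coordinate $w$, let $\tau_1=\sum_k|f_k(w)|^2$, where the $f_k$ are the polynomial parts of an orthonormal basis. The space ${\cal E}_j$ has an antiholomorphic basis with Gram determinant $\tau_j=\det(\partial^a\bar\partial^b\tau_1)_{0\le a,b<j}$. Its total Berry curvature is therefore $-F_j$, with $F_j=\frac12\Delta\ln\tau_j$. Sylvester's identity $\partial\bar\partial\ln\tau_j=\tau_{j+1}\tau_{j-1}/\tau_j^2$, with $\tau_0=1$, gives the classical Pl\"ucker relation
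\begin{equation}
F_{j+1}-2F_j+F_{j-1}=\tfrac12\Delta\ln F_j-K .
\end{equation}
The density of a filled level is $(B/2\pi)[1+O(1/N_\phi)]$, and the error bound holds for all derivatives (Theorem 4.1.1 of Ref.~\cite{MM}). Thus $F_1=B+\frac12\Delta\ln B+O(1/N_\phi)$. By induction, $e_j$ has the Berry curvature
\begin{equation}
F_j-F_{j+1}=\F[-1,j]+O(1/N_\phi).
\end{equation}

Now take $p=2m-1$ and add two electrons, in $e_0$ and $e_{m-2}$. This removes one flux quantum relative to the Laughlin state of $N+2$ electrons. Since $\F[q,S]$ is linear in its arguments, Eqs.~(\ref{resI}) and (\ref{cone}) carry over, with the same statistical terms and with
\begin{equation}
q=-\frac1m,\qquad S_{\rm qe}=S_{2m-1}+m-2=-\frac12-\frac1{2m}.
\end{equation}
Other choices of the two orbitals shift $S_{\rm qe}$ by an integer. Together with $S_{\rm qh}=S_1$ and $\theta=-\pi/m$, this establishes Eq.~(\ref{esga}) for the couplings to local curvature.

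\section{Discussion}\label{sec:disc}

The spin inferred on the round sphere is a coupling to local curvature, for every Laughlin state and regardless of the phase of its plasma. It is not renormalized when the quasiholes are so dense that their cores overlap. It also matters where the surface is flat, provided the field is not uniform. If $B\propto r^s$ on a flat annulus, Result II gives the additional scale-averaged phase $-\pi s(p/m-S_p)$. Up to sign, $p/m-S_p$ is the second moment of the quasihole profile predicted in Ref.~\cite{CLW}. For a uniform field on the plane there is no such term, as Ref.~\cite{ESGA} concluded.

For one quasihole on a fixed smooth surface we have shown that $R$ is bounded, but not that it tends to a constant. Equation (\ref{charge}), with $r$ large, shows what is missing. It would suffice that the microscopic density profile of a partially charged quasihole become independent of its position as $N\to\infty$. No decay of that profile is needed. Our estimates do not exclude coexisting plasma phases with different profiles, and the averages in Eqs.~(\ref{resI}) and (\ref{cone}) are insensitive to that possibility. We have not treated higher genus or hierarchy states.

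\appendix

\section{Bounds on the potential}\label{app:A}

Here $d$ and $\Delta$ refer to the metric with area element $dV$, whose curvature is $O(1/Q)$. Thus $\Delta h=4\pi(\sum_jq_j\delta_{x_j}-1)$. The function $L(x,y)=\ln[2+d(x,y)]$ obeys the triangle inequality, and $\int e^{-3L(x,y)}dV(y)\le C$.

We first fix the quasihole positions. We assume, for some $1\le r_0\le\ln N$, that
\begin{equation}\label{sparse}
\sum_{d(x,w_a)\le r_0}p_a\le(1-\kappa)\pi r_0^2\qquad\text{for all }x .
\end{equation}
Through Eq.~(\ref{Xi}), constants depend only on $m$ and $\kappa$. Let $n_*=\max n_e$.

{\em Electrons sit near maxima of $h$.} Let $e^{f_i}dV$ be the conditional law of $x_i$ given the other electrons. Up to a constant, $f_i=h-mG(\cdot,x_i)+\ln(d\lambda/d\mu)$, so $\Delta f_i\ge-C$. The mean-value inequality gives
\begin{equation}\label{mean}
e^{f_i(y)}\le C\int_{d(y,\cdot)<1}e^{f_i}dV .
\end{equation}
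Hence $E_i=\sup_y[f_i(y)-3L(x_i,y)]-f_i(x_i)$ satisfies
\begin{equation}
e^{E_i}\le C\int e^{f_i(y)-f_i(x_i)-3L(x_i,y)}dV(y).
\end{equation}
Averaging over $x_i$ cancels the factor $e^{-f_i(x_i)}$. Since $\sum_i\av{e^{f_i(y)}}=n_e(y)$, we get, for every $x$,
\begin{equation}\label{palm}
\av{Z_x}\le Cn_*,\qquad Z_x=\sum_ie^{E_i-3L(x,x_i)} .
\end{equation}
For large $N$, $h(y)=f_i(y)+m\ln d(y,x_i)^2+c_i+O(L(x_i,y))$, with $c_i$ independent of $y$. The constant in the error is universal, because the geometric corrections are $O(d/\sqrt Q)$ and hence eventually smaller than $L$. With $M_i=f_i(x_i)+c_i$ it follows that
\begin{equation}\label{upper}
h(y)\le M_i+E_i+CL(x_i,y)\qquad\text{for all }y .
\end{equation}
It also follows that the mean of $h$ over the disk $|z|<4r_0$ about $x_i$ is at least $M_i-Cr_0^2$. On that disk $M_i+E_i+Cr_0^2-h$ is nonnegative. Comparing areas, the mean of $h$ over any subdisk of radius $r_0/2$ is at least $M_i-63E_i-Cr_0^2$.

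{\em Minima of the smoothed potential sit near electrons.} Let $\Theta(s)=s^2-1-\ln s^2$ for $s<1$, and $\Theta(s)=0$ otherwise. Averaging $\ln|z-z_j|^2$ over a disk of radius $r$ about $z$ adds $\Theta(|z-z_j|/r)$. Put
\begin{equation}
\hat h=h+\sum_jq_j\,\Theta\big(d(\cdot,x_j)/r_0\big).
\end{equation}
Since $\Theta$ decreases, $\hat h$ lies between the means of $h$ over chart disks of radii $r_0/2$ and $2r_0$, up to an error $Cr_0^2$ from the background. We write $h_x$ for the mean over the disk of radius $2r_0$ in the chart centered at $x$.

At points farther than $r_0$ from every electron, Eq.~(\ref{sparse}) gives $\Delta\hat h\le-4\pi\kappa+o(1)$. The Laplacian comparison theorem~\cite{Calabi} gives $\Delta d\le1/d+o(1)$ in the weak sense, so $\Delta\sqrt{1+d^2}\le3$. Thus $\hat h+\kappa\sqrt{1+d(x,\cdot)^2}$ is strictly superharmonic at those points. Its minimum must lie within $r_0$ of some electron $x_i$. Comparing its value there with its value at $x$ gives
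\begin{equation}
h_x\ge M_i-63E_i+\kappa\,d(x,x_i)-Cr_0^2 .
\end{equation}
We subtract this from Eq.~(\ref{upper}). The term $\kappa\,d(x,x_i)$ absorbs any multiple of $L(x,x_i)$, and so
\begin{equation}\label{osc}
h(y)\le h_x+\Xi_x+CL(x,y)\quad\text{for all }y,\qquad \Xi_x=64\ln(1+Z_x)+Cr_0^2 .
\end{equation}

{\em Closing the estimate.} Compare the mean of $h$ on the circle $|z|=4r_0$ about $x$ with $h_x$. Each charge in $|z|<2r_0$ contributes at least $q_j\ln4$ to the difference. The other point charges contribute nonnegative amounts, and the background at least $-Cr_0^2$. By Eq.~(\ref{osc}), the total point charge in $|z|<2r_0$ is therefore at most $C\Xi_x$. Equations (\ref{mean}) and (\ref{palm}) now give $n_*\le C\sup_x\av{\Xi_x}\le Cr_0^2+C\ln(1+n_*)$. Hence
\begin{equation}\label{Xi}
n_*\le Cr_0^2,\qquad \av{\Xi_x^2}\le Cr_0^4 .
\end{equation}

In setting II, Eq.~(\ref{sparse}) holds with $r_0=1+P$ and $\kappa=\frac12$. In setting I we take $r_0=\ln N$. Chernoff's bound, applied to $O(N)$ disks of radius $r_0+1$, shows that Eq.~(\ref{sparse}) fails with probability at most $e^{-c\ln^2N}$. This remains true if one quasihole is placed arbitrarily. On the exceptional event, the trivial bounds $\int d|\rho|\le2Q$, $\int|h|\,dV\le CQ^2$ and $n_e\le CN$ suffice. From now on we absorb powers of $r_0$ into $C$.

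Equation (\ref{osc}) implies $|h_x-h_y|\le C[\Xi_x+\Xi_y+L(x,y)]$. On the disk defining $h_y$, the function $h-h_y$ has zero mean and is at most $C\Xi_y$. Its mean absolute value is thus at most $C\Xi_y$. Writing $\|Z\|=\av{Z^2}^{1/2}$ and $D_y$ for the unit disk about $y$, we have
\begin{equation}\label{local}
\Big\|\int_{D_y}d|\rho|\Big\|\le C,\qquad \Big\|\int_{D_y}|h-h_x|\,dV\Big\|\le CL(x,y).
\end{equation}
Equation (\ref{Xi}) proves Eq.~(\ref{E1}). Equation (\ref{E2}) follows from Eq.~(\ref{local}) and $4\pi\int F\,d\rho=\int(h-h_x)\Delta F\,dV$.

\section{The shear stress}\label{app:B}

We prove Eq.~(\ref{E3}) by shearing a square of plasma, cutting off the overhang, and pasting it back on the other side. A mean stress would lower the energy in proportion to the area, while the cuts cost much less. This is impossible in equilibrium. We work in one chart and write $\zeta=z-z'$.

{\em Pair sums.} Let $J(z,z')$ be smooth off the diagonal and vanish when both $|z|,|z'|>r$. Assume that it is harmonic in either variable, including at infinity, wherever that variable has modulus greater than $r$. Assume also that $|\nabla^kJ|\le\epsilon(1+|\zeta|)|\zeta|^{-k}$ for $k\le4$ and $|z|,|z'|\le3r$. Then, for $1\le r\le20r_*$,
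\begin{equation}\label{pair}
\av{\Big|\iint'J\,d\rho\,d\rho\Big|}\le C\epsilon r^2 .
\end{equation}

To see this, use a smooth partition of unity. The region $|\zeta|\lesssim1$ is covered by $O(r^2)$ unit boxes. Each contributes $C\epsilon$, by the first bound in Eq.~(\ref{local}). For $s=1,2,4,\dots\lesssim r$, the region $|\zeta|\sim s$ is covered by $O(r^2/s^2)$ boxes of side $s$. On each we write $\rho=\Delta h/4\pi$ and move both Laplacians onto the kernel. The second bound in Eq.~(\ref{local}) gives $C\epsilon s\ln^2(2+s)$ per box, and the sum over $s$ converges. There remain two pieces in which one variable exceeds $2r$ in modulus. By harmonicity their double Laplacians are supported in $|z|,|z'|\le3r$, so they count as boxes with $s\sim r$.

{\em The equilibrium inequality.} Put $\ell=r^{1/5}$. Let $\Lambda$ be a bijection of the plane that preserves $d^2z$ and is the identity outside a disk of radius $O(\ell)$. Apply it to all point charges. The new charge distribution is $\Lambda_*\rho+\varpi$, where $\varpi=\Lambda_*dV-dV$. The measure $\varpi$ is neutral, is supported in the disk, and has density $O(\ell/r_*)$. Its potential $h_\varpi$ is $O(\ell^3/r_*)$. The energy terms containing $\varpi$ are multiples of
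\begin{equation}
\int h\,d\varpi,\qquad\int h_\varpi\,d(\Lambda_*\rho-\rho),\qquad\int h_\varpi\,d\varpi .
\end{equation}
By Eq.~(\ref{local}), their mean absolute values are at most $C\ell^5/r_*\le C$.

In the chart, $G=\ln|\zeta|^2+g(z)+g(z')$ with $d\Omega=e^{2g}d^2z$. By neutrality, $g$ enters $H$ only through $\sum_jq_j^2g(z_j)$. This sum and the logarithm of the weight $\prod_i d\lambda/d^2z_i$ change by at most $C\ell^3/r_*$ on average. A change of variables and Jensen's inequality therefore give
\begin{equation}\label{jensen}
\frac1{2m}\av{\iint'k\,d\rho\,d\rho}\le\av{\ln W(\Lambda w)-\ln W(w)}+C,\qquad
k(z,z')=\ln\frac{|\Lambda z-\Lambda z'|^2}{|z-z'|^2}.
\end{equation}
In setting II the first term on the right vanishes if the disk contains no quasihole.

In setting I that term is always at most $C$. To show this, fix all quasiholes but one, and let $w$ be the position of that one which maximizes $W$. Jensen's inequality in the plasma with the quasihole at $w$ gives
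\begin{equation}
0\le\ln W(w)-\ln W(w')\le\frac{p_a}m\av{h_a(w)-h_a(w')},\qquad h_a=h-p_aG(\cdot,w).
\end{equation}
Since $\Delta h_a\ge-C$, the value $h_a(w)$ is at most its mean over $D_w$ plus $C$. By Eq.~(\ref{local}), the mean of $\ln W(w)-\ln W(w')$ over $w'$ in any unit disk is thus at most a power of $\ln N$. If Eq.~(\ref{sparse}) fails, it is at most a power of $N$, which is negligible on average.

Now interpolate linearly between the law $\pi_a$ of each quasihole and $\Lambda_*\pi_a$. The Chernoff bound holds along the interpolation. The derivative of the averaged $\ln W$ is the sum over $a$ of its conditional mean given $w_a$, integrated against $\Lambda_*\pi_a-\pi_a$. These measures are neutral and supported in the disk. Their absolute densities sum to $O(\ell/r_*)$, because $\nabla\xi$ is bounded. The total change is therefore at most $C\ell^3/r_*\le C$, as claimed.

{\em Shearing a square.} We first work at unit scale. For $|t|\le\frac12$, let $\Lambda(y_1+iy_2)=(y_1+ty_2\bmod1)+iy_2$ on the square $[0,1)^2$, and let $\Lambda$ be the identity elsewhere. Unless $y$ is within $|e|$ of a line of discontinuity,
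\begin{equation}
k(y,y-e)=t\,{\bf 1}(y)\re(i\bar e/e)+O(t^2),
\end{equation}
where ${\bf 1}$ is the indicator of the square. For $|e|\sim s\lesssim1$, the excluded points $y$ fill an area $O(s)$. For each of them, the mean of $|k|$ over $|e|\sim s$ is $O(\ln(2+1/s))$. For the positive part of $k$ this is immediate. For the negative part it holds because $\Lambda$ preserves area and the logarithm is integrable.

We now average over the position, size and orientation of the square. Let $\omega(\alpha,\beta)$ be a smooth probability density supported near $(\alpha_0,0)$, with $|\alpha_0|=1$. Define
\begin{align}
J(z,z')&=\int\omega(\alpha,\beta)\,k(\alpha z+\beta,\alpha z'+\beta)\,d^2\alpha\,d^2\beta\nonumber\\
&=\frac1{|\zeta|^2}\int\omega\Big(\frac e\zeta,\,y-\frac{ez}\zeta\Big)\,k(y,y-e)\,d^2y\,d^2e .
\end{align}
The first form shows that $J$ has the support and harmonicity required in Eq.~(\ref{pair}). In the second form no derivative falls on $k$, and each derivative costs a factor $C/|\zeta|$ for bounded $z,z'$. Let $\vartheta$ be a smooth cutoff, equal to 1 near the origin and supported in the unit disk. Then
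\begin{equation}
J=t\re\Big[\chi(z)\vartheta(\zeta)\frac{\bar\zeta}\zeta\Big]+J_1,\qquad
|\nabla^kJ_1|\le C\,\frac{t^2+|\zeta|\ln(2+1/|\zeta|)}{|\zeta|^k}.
\end{equation}
Here $\chi(z)=\int\omega\,{\bf 1}(\alpha z+\beta)\,(i\bar\alpha/\alpha)\,d^2\alpha\,d^2\beta$ is smooth and compactly supported, and its integral is close to $i\bar\alpha_0/\alpha_0$.

Dilate this construction by $\ell$ and center it at a point $c$. Define the mean stress tested against a complex function $f$ by
\begin{equation}
\Sigma[f]=\re\av{\iint'f(z)\,\vartheta(\zeta/\ell)\,\frac{\bar\zeta}\zeta\,d\rho\,d\rho}.
\end{equation}
Averaging Eq.~(\ref{jensen}) with the weight $\omega$, and applying Eq.~(\ref{pair}) to $J_1$, we find
\begin{equation}
t\,\Sigma\big[\chi\big((z-c)/\ell\big)\big]\le C\big[t^2\ell^2+\ell\ln(2+\ell)\big].
\end{equation}
The choices $t=\pm\frac12\ell^{-1/2}$ give
\begin{equation}\label{tile}
\big|\Sigma\big[\chi\big((z-c)/\ell\big)\big]\big|\le C\ell^{5/3}.
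\end{equation}
In setting II we must exclude the centers near a quasihole, which fill an area $O(\ell^2)$. For those, Eq.~(\ref{pair}) gives the bound $C\ell^2$.

{\em The virial.} By neutrality, terms of a kernel that depend on only one variable integrate to zero when the diagonal is included. Writing $X$ as a complex function, with flat divergence $2\re\partial X$, we therefore have
\begin{equation}
A[X]=\iint'2\re\Big[\frac{X(z)-X(z')}\zeta-\partial X(z)\Big]d\rho\,d\rho .
\end{equation}
By Taylor's formula, this kernel differs from $2\re[\bar\partial X(z)\vartheta(\zeta/\ell)\bar\zeta/\zeta]$ by one to which Eq.~(\ref{pair}) applies with $\epsilon=C/\ell$. Hence $\av{A[X]}=2\Sigma[\bar\partial X]+O(r^2/\ell)$.

Take two weights $\omega$, with $\alpha_0=1$ and $\alpha_0=e^{i\pi/4}$. The integrals of the corresponding functions $\chi_1,\chi_2$ are linearly independent over the reals. We can thus write $\bar\partial X=f_1\int\chi_1+f_2\int\chi_2$ with real $f_1,f_2$. The difference
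\begin{equation}
\bar\partial X(z)-\frac1{\ell^2}\sum_{b=1,2}\int f_b(c)\,\chi_b\big((z-c)/\ell\big)\,d^2c
\end{equation}
has $k$th derivatives at most $C(\ell/r)r^{-k}$ for $k\le4$. We bound its contribution to $\Sigma$ by Eq.~(\ref{pair}), and that of the integral over $c$ by Eq.~(\ref{tile}). Altogether,
\begin{equation}
|\av{A[X]}|\le C\big(r^2\ell^{-1/3}+r^2\ell^{-1}+r\ell+\ell^2\big)\le Cr^{2-1/15},
\end{equation}
which is Eq.~(\ref{E3}).

\begin{thebibliography}{99}
\bibitem{Laughlin} R.~B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).
\bibitem{ASW} D. Arovas, J.~R. Schrieffer, and F. Wilczek, Phys. Rev. Lett. {\bf 53}, 722 (1984).
\bibitem{ESGA} T. Einarsson, S.~L. Sondhi, S.~M. Girvin, and D.~P. Arovas, Nucl. Phys. B {\bf 441}, 515 (1995); cond-mat/9411078.
\bibitem{LiWZ} D. Li, Phys. Lett. A {\bf 169}, 82 (1992); X.~G. Wen and A. Zee, Phys. Rev. Lett. {\bf 69}, 953 (1992), and erratum.
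\bibitem{Caillol} J.~M. Caillol, D. Levesque, J.~J. Weis, and J.~P. Hansen, J. Stat. Phys. {\bf 28}, 325 (1982).
\bibitem{CLW} T. Can, M. Laskin, and P. Wiegmann, Ann. Phys. {\bf 362}, 752 (2015); M. Laskin, T. Can, and P. Wiegmann, arXiv:1412.8716.
\bibitem{ReadGromov} N. Read, arXiv:0807.3107; A. Gromov, arXiv:1604.03988.
\bibitem{SSR} T. Comparin {\it et al.}, arXiv:2112.02901; A. Nardin, E. Ardonne, and L. Mazza, arXiv:2211.07788; H.~Q. Trung, Y. Wang, and B. Yang, Phys. Rev. B {\bf 107}, L201301 (2023).
\bibitem{DK} F. Dupont and S. Klevtsov, arXiv:2605.18089.
\bibitem{gap} OpenAI, {\it A Fock-space inequality and the Laughlin spectral gap}, preprint (2026).
\bibitem{Peng} Peng, {\it Fractional charge and gapped exchange of two Laughlin quasiholes on the sphere}, Hexagon preprint 2612.02462 (2026).
\bibitem{ZW} A. Zabrodin and P. Wiegmann, J. Phys. A {\bf 39}, 8933 (2006).
\bibitem{CLT} T. Lebl\'e and S. Serfaty, Geom. Funct. Anal. {\bf 28}, 443 (2018); R. Bauerschmidt, P. Bourgade, M. Nikula, and H.-T. Yau, arXiv:1609.08582; S. Serfaty, arXiv:2003.11704. For local laws see S. Armstrong and S. Serfaty, arXiv:1906.09848.
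\bibitem{Thoma} Y. Ameur, {\it A localization theorem for the planar Coulomb gas in an external field}, Electron. J. Probab. {\bf 26} (2021); E. Thoma, arXiv:2501.02733.
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990); S. Ghirlanda and F. Guerra, J. Phys. A {\bf 31}, 9149 (1998).
\bibitem{Haldane} F.~D.~M. Haldane, Phys. Rev. Lett. {\bf 51}, 605 (1983).
\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. {\bf 120}, 286 (1965).
\bibitem{fusion} A.~H. MacDonald and S.~M. Girvin, Phys. Rev. B {\bf 33}, 4414 (1986); A. Bochniak and G. Ortiz, arXiv:2308.03548, and references therein.
\bibitem{MM} X. Ma and G. Marinescu, {\it Holomorphic Morse Inequalities and Bergman Kernels} (Birkh\"auser, Basel, 2007).
\bibitem{Calabi} E. Calabi, Duke Math. J. {\bf 25}, 45 (1958).
\end{thebibliography}
\end{document}
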